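\documentclass[aps,prl,amsmath,amssymb,nofootinbib,reprint]{revtex4-1}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\def\beq#1\eeq{\begin{align}#1\end{align}}
\def\vev#1{\langle#1\rangle}
\def\CO{{\cal O}}
\def\CD{{\cal D}}
\def\PV{\mathop{\rm PV}\!}
\def\Res{\mathop{\rm Res}}

\begin{document}

\title{Borel Summation and Continuation Beyond Infinite Coupling at Order $1/N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the analytic structure of the $1/N$ correction to the mass gap of the two-dimensional $O(N)$ model on a circle. Yamazaki and Yonekura found that the gap at $N=\infty$ is a convergent series continued beyond infinite coupling, and conjectured that this picture holds at each order in $1/N$. We show that convergence fails at the first correction. The series grows factorially, and its leading Borel singularity acts on the gap as a $T\bar T$ deformation, to all orders in the coupling. The continuation survives: the series is Borel summable to the exact correction, and the sum continues through infinite coupling to the infinite-volume mass. The same is true of the condensate, up to one Borel pole whose contribution is independent of the radius.
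\end{abstract}

\maketitle

\medskip
\noindent
\textit{Introduction and Setup}---The mass gap of an asymptotically free theory in infinite volume is invisible in perturbation theory. On a small circle the gap does have a weak-coupling expansion. Does this expansion determine the gap at every radius?

Yamazaki and Yonekura \cite{YY} showed that it does in the two-dimensional $O(N)$ model at $N=\infty$. There the gap is a convergent power series in the running coupling $\lambda$. As the radius grows, $1/\lambda$ passes through zero, and continuing the series through this point produces the dynamical mass and the condensate. They conjectured that the same picture holds at each order of the $1/N$ expansion.

In this paper we settle the question at order $1/N$, where renormalons first appear. The series no longer converges, but the mechanism works once its sum is replaced by its Borel sum.

Renormalons at this order are well understood in infinite volume \cite{David,BBK,LM} and in an external field \cite{Volin,DMSS}. On a circle, the closest work is \cite{KLW,WKLB}, where the $1/N$ correction to the gap was evaluated numerically. Ref.~\cite{WKLB} also reports a representation by an integral and a double sum and its agreement with three-loop perturbation theory, but leaves its analytic behavior open. See \cite{ABW} for the thermal pressure at this order, and \cite{Ishikawa,Nishimura} for condensates in twisted compactifications.

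We consider the Lagrangian
\beq
{\cal L}=\frac{1}{2g^2}\left[\partial_\mu\vec n\cdot\partial^\mu\vec n+\alpha(\vec n^2-1)\right]
\eeq
on a circle of radius $R$, with periodic boundary conditions. Let $\Delta$ be the gap and $M$ the mass in infinite volume. With $\gamma$ Euler's constant, we define the coupling by
\beq
x=\frac1\lambda:=2\log\frac{\mu_0}{RM},\qquad \mu_0:=2e^{-\gamma}.
\eeq
At $N=\infty$ this is the coupling of \cite{YY}, and $m=R\Delta$ solves $F(m)=x$, where
\beq
F(m)&=\frac1m+2\sum_{k\ge1}\Big(\frac{1}{\sqrt{k^2+m^2}}-\frac1k\Big)\nonumber\\
&=2\log\frac{\mu_0}{m}+4\sum_{w\geq1}K_0(2\pi mw). \label{F}
\eeq
The solution $m=G(\lambda)=\lambda-\zeta(3)\lambda^4+\cdots$ is analytic at $\lambda=0$, and is analytic in $x$ on the whole real line.

Write $R\Delta=G+G_1/N+\cdots$ at fixed $RM$. We will show that, for small $\lambda>0$,
\beq
G_1=-\frac{1}{F'(m)}\Big[\frac1m+\kappa+2\log\lambda+\Psi(\lambda)\Big], \label{main}
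\eeq
where $\kappa=2-2\gamma-4\log2$ and $-1/F'(m)=\lambda^2+\CO(\lambda^5)$ is a convergent series. The logarithm is the usual two-loop effect. The function $\Psi$ is the Borel sum of a series $\sum_{n\geq1}\psi_n\lambda^n$ with
\beq
\psi_n=(-1)^{n-1}\frac{e^{2\gamma}}{6}\,n!\left[1+\frac4n+\CO(n^{-2})\right], \label{growth}
\eeq
and its Borel transform can be singular only at negative integers. We will also show that $G_1$ is analytic at every real $x$, and that $G_1/G\to0$ as $x\to-\infty$.

All statements concern coefficients of the $1/N$ expansion, as defined by its Feynman rules. We do not estimate the remainder at finite $N$.

\medskip
\noindent
\textit{Analysis at order $1/N$}---Set $R=1$. Momenta are $q=(\omega,n)$ with $n\in\mathbb Z$ and $\omega=|q|\cos\theta$. We use
\beq
\int_q:=\frac1\pi\sum_n\int d\omega,\qquad \ell:=\log\frac{q^2}{\mu_0^2}.
\eeq
A bar denotes the average over $\theta$, so $\int_qh$ becomes $\int dq^2\,\bar h$ in infinite volume. A dot denotes $\partial/\partial m^2$. We put $E_k=\sqrt{k^2+m^2}$, with $E_0=m$, and $b=-\dot F=\frac12\sum_kE_k^{-3}$.

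Expand around $\alpha=m^2$, where $F(m)=2\log(\mu_0/\Lambda)$ and $\Lambda$ is the infinite-volume mass at $N=\infty$ for the given bare coupling. Inside terms of order $1/N$ we may identify $\Lambda$ with $M$. The propagator of $\alpha$ is $-4\pi/(N\Pi)$, with
\beq
\Pi(q)=\frac12\int_kD(k)D(k+q),\quad D(q)=\frac1{q^2+m^2}, \label{Pi}
\eeq
and $\Pi(0)=b/2$. We regulate this propagator by a smooth factor $\chi(q^2/Q^2)$, which has compact support and equals one near the origin (see \cite{CR} for the sharp version and for the Feynman rules). The tadpole and the exchange diagram give
\beq
\vev\alpha&=m^2+\frac1{Nb}\int_q\chi\,\frac{\dot\Pi}{\Pi},\\
\Delta^2&=\vev\alpha+\frac1N\int_q\chi\,\frac{D(p+q)}{\Pi(q)}\bigg|_{p\to(im,0)} .
\eeq
On the mass shell, the part of $D(p+q)$ even in $\omega$ is
\beq
P(q)+\frac{\pi}{2m}\delta_{n0}\,\delta(\omega),\qquad P(q):=\frac{q^2}{q^4+4m^2\omega^2}.
\eeq
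The delta function comes from $1/[(\omega-i0)(\omega+2im)]$ at $n=0$.

The key step is to factor $P$ out of the bubble:
\beq
\Pi=PY,\qquad Y=F(m)+\eta(q,m). \label{Y}
\eeq
This defines $Y$ and $\eta$. Since $\dot Y+b=\dot\eta$, we obtain
\beq
\vev\alpha&=\Delta^2-\frac1N\Big[\frac1{mb}+\int_q\frac{\chi}{Y}\Big], \label{alpha}\\
\Delta^2&=m^2+\frac{F_1}{Nb},\quad F_1=\frac1m+\int_q\chi\Big[\frac{\dot P}{P}+\frac{\dot\eta}{Y}\Big]. \label{F1}
\eeq
In infinite volume the same formulas give $M^2=\Lambda^2(1+F_1^\infty/N)$, with the term $1/m$ absent from $F_1^\infty$. Eliminating $\Lambda$, we find
\beq
G_1=-\frac{\Phi(m)}{F'(m)},\qquad \Phi:=\lim_{Q\to\infty}(F_1-F_1^\infty). \label{G1}
\eeq

We will often compare sums with integrals. Let $h$ be smooth and zero near $q=0$, with $k$-th derivatives $\CO(|q|^{c-k})$ for some fixed $c$. Poisson summation gives
\beq
\int_q\chi h-\int dq^2\chi\bar h=\frac1\pi\sum_{w\neq0}\int d^2q\,e^{2\pi iwn}\chi h. \label{Poisson}
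\eeq
After enough integrations by parts in $n$, the right side converges absolutely and uniformly in $Q$. It is therefore bounded in terms of finitely many derivative bounds on $h$, and its limit as $Q\to\infty$ is independent of the cutoff. It tends to zero if the spacing of $n$ does.

The term $\dot P/P=-4\omega^2/(q^4+4m^2\omega^2)$ drops out of $\Phi$. Indeed, its $\omega$ integral is $-2\pi/E_n$, so by \eqref{F} its sum exceeds its integral by $-8\sum_wK_0(2\pi mw)=-2\log(m^2/\Lambda^2)$. The integral itself is $-2\log(Q^2/m^2)+\text{const}+o(1)$. The total thus equals the infinite-volume value at mass $\Lambda$.

For the remaining infinite-volume integrals, put $q^2=4\Lambda^2\sinh^2(s/2)$. Then $\Pi=s/(2\Lambda^2\sinh s)$, $\bar P=1/(2\Lambda^2\sinh s)$ and $b=1/\Lambda^2$, so that
\beq
\int dq^2\chi\,\overline{\dot\eta/Y}&=2\int_0^\infty ds\,\chi\Big[\frac{1-e^{-s}}{s}+e^{-s}\tanh\frac s2\Big]\nonumber\\
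&=2\log\log Q^2-\kappa+o(1).
\eeq
We arrive at
\beq
\Phi=\frac1m+\kappa+\lim_{Q\to\infty}\Big[\int_q\chi\frac{\dot\eta}{Y}-2\log\log Q^2\Big]. \label{Phi}
\eeq

The condensate \eqref{alpha} has a quadratic divergence, which we remove by an $R$-independent subtraction. Let $L:=F(m)+\ell=\log(q^2/M^2)$. We define $\vev\alpha_{\rm ren}$ by replacing $\int_q\chi/Y$ in \eqref{alpha} with
\beq
\Xi:=\lim_{Q\to\infty}\Big[\int_q\frac\chi Y-\PV\int_0^\infty dq^2\frac{\chi}{L}\Big]. \label{Xi}
\eeq
In infinite volume $\overline{1/Y}=1/s$, and the bracket is $\Lambda^2[2\,{\rm Shi}(s)-{\rm Ei}(L)]$ evaluated at the cutoff. This tends to zero, so $\vev\alpha_{\rm ren}=M^2$ there. The existence of both limits on the circle follows from the next section.

\medskip
\noindent
\textit{Structure of the bubble}---We need three properties of $\eta$. Let $\CD$ be the union of the disk $|m|<1/2$ and the sector $|\arg m|<\pi/3$.

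First, $\eta$ is analytic in $\CD$ and is even in $m$ in the disk. The frequency integral in \eqref{Pi} gives
\beq
\Pi=\sum_k\frac{E_k+E_{k+n}}{2E_kE_{k+n}\,[\omega^2+(E_k+E_{k+n})^2]} .
\eeq
Only the terms $k=0$ and $k=-n$ fail to be even. Using $q^4+4m^2\omega^2=\prod_\pm[\omega^2+(E_n\pm m)^2]$, their odd part is exactly $P/m$. This contributes $1/m$ to $Y$, which is the odd part of $F$. The remaining denominators do not vanish in $\CD$, and $1/P$ is a polynomial in $m^2$. Thus the entire singularity caused by the zero mode is contained in the term $F(m)$ of \eqref{Y}.

Second, as $|q|\to\infty$ we have, locally uniformly in $\CD$,
\beq
\eta\sim\ell+\frac{\eta_1}{q^2}+\frac{\eta_2}{q^4}+\cdots. \label{OPE}
\eeq
Each $\eta_j$ is linear in $\ell$ and is a polynomial in $\cos2\theta$. In particular,
\beq
\eta_1&=2m^2+a\cos2\theta,\qquad \overline{\eta_2}=m^2a-3m^4, \label{eta12}\\
a&:=\tau+2m^2\big(F(m)+\ell\big),
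\eeq
where $\tau:=\tau_1$ and $\tau_j:=8m^{2j}\sum_{w\ge1}K_{2j}(2\pi mw)$.

To prove this, take first ${\rm Re}\,m>0$. Then $\Pi/2\pi$ is the Fourier transform of $C(y)^2$, where $C$ is the propagator on the cylinder. Away from $y=0$ this function is smooth and decays exponentially with all its derivatives. The large-$q$ expansion is therefore fixed by the logarithmic singularity at the origin.

Near the origin $C=C_\infty+H$, where $C_\infty=K_0(m|y|)/2\pi$ and $H$ is the sum over images. Graf's addition theorem gives
\beq
H=\frac1\pi\sum_{w\geq1}\sum_{j\in\mathbb Z}(-1)^jK_{2j}(2\pi mw)I_{2j}(m|y|)e^{2ij\varphi},
\eeq
with $\varphi$ measured from the time axis. Multiplying $C_\infty$ by $e^{m|y|\cos(\varphi-\beta)}$ changes its transform to $1/[q^2+2im|q|\cos(\theta-\beta)]$. Projecting on harmonics in $\beta$, we see that $C_\infty I_{2j}e^{2ij\varphi}$ contributes $(-m^2\rho^2)^{|j|}e^{2ij\theta}/(q^2\xi)$, where
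\beq
\xi=\sqrt{1+4m^2/q^2},\qquad \rho=\frac{2}{|q|(1+\xi)} .
\eeq
Adding the infinite-volume bubble and using \eqref{F}, we get
\beq
q^2\xi\,\Pi\sim L+2\log\frac{1+\xi}2+\sum_{j\ge1}\tau_j\rho^{2j}\cos2j\theta .
\eeq
Multiplication by $(1+4m^2\cos^2\theta/q^2)/\xi$ gives $Y$, and hence \eqref{OPE} and \eqref{eta12}.

The argument extends to $0<|m|<1/2$. The mode sum for $C$ is analytic there, and near the origin $C$ is $-I_0(m|y|)\log y^2/4\pi$ plus a smooth function analytic in $m$. The only term of $C^2$ that may fail to decay is $e^{-2m|y_0|}/(4\pi m)^2$. Separate its tail with a smooth step function of $|y_0|$. The tail contributes only at $n=0$. Its transform, continued from ${\rm Re}\,m>0$, is the transform of a smooth compactly supported function divided by $\omega^2+4m^2$, so it decays faster than any power. Finally, the maximum principle extends \eqref{OPE} to $m=0$, and Cauchy's estimate allows us to differentiate it in $m^2$.

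Third, let $m\to\infty$ in a closed subsector and measure momenta in units of $|m|$. Unfolding one factor of $C$ expresses $\Pi$ as the infinite-volume bubble plus transforms of products of $C_\infty$ with its images. Each product has two logarithmic singularities with exponentially small smooth coefficients, and is exponentially small elsewhere. The images therefore change $\Pi$ at bounded momentum, the coefficients in \eqref{OPE}, and the remainder bounds only by exponentially small amounts.

For later use, the Bessel recursion and \eqref{F} give $\dot\tau=2-2m^2b$, while $\tau(0)=4\zeta(2)/\pi^2$. Hence
\beq
\tau=\tfrac23-2m+2m^2+\CO(m^4). \label{tau}
\eeq

\medskip
\noindent
\textit{Analysis for small $R$}---Both observables are controlled by the function
\beq
Z(t,m):=\int_qe^{-t\eta},\qquad {\rm Re}\,t>1 .
\eeq
Keep $m$ in a compact subset of $\CD$, and let $\phi(q^2)$ be a smooth step that vanishes near zero. By \eqref{OPE}, there are constants $c,A$ such that, for ${\rm Re}\,t\geq-1/2$,
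\beq
\Big|e^{-t\eta}-\phi\,e^{-t\ell}\Big(1-\frac{t\eta_1}{q^2}\Big)\Big|\le \frac{c\,e^{A|t|}}{(1+|q|)^{5/2}} .
\eeq
The right side is summable. Applying \eqref{Poisson} to the subtracted terms gives
\beq
\int_q\chi e^{-t\eta}=\int_0^\infty d\ell\,\chi e^{-t\ell}(\mu_0^2e^\ell-2m^2t)+V_Q(t,m). \label{ZQ}
\eeq
After enlarging the constants, $|V_Q|\le ce^{A|t|}$ in this half-plane, uniformly in $Q$. Moreover $V_Q$ converges locally uniformly to an analytic function $V$. Thus
\beq
Z=\frac{\mu_0^2}{t-1}-2m^2+V(t,m). \label{Z}
\eeq

Subtracting further terms of \eqref{OPE} continues $V$ to a meromorphic function of $t$. The term of order $q^{-2j}$ gives integrals $\int_0^\infty d\ell\,\ell^ke^{-(j-1+t)\ell}$, while \eqref{Poisson} is entire in $t$. The poles of $V$ therefore lie at $t=-1,-2,\dots$. The first one is contained in
\beq
V=\frac1{\mu_0^{2}}\int_0^\infty d\ell\,e^{-(1+t)\ell}\Big(\frac{t^2}2\overline{\eta_1^2}-t\,\overline{\eta_2}\Big)+\cdots, \label{pole}
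\eeq
where the omitted terms are analytic for ${\rm Re}\,t>-2$. At $t=0$ the left side of \eqref{ZQ} is independent of $m$, so $\dot V_Q(0,m)=0$. Hence $f:=-\dot V/t$ is regular at $t=0$.

For real $m>0$, the function $Y=x+\eta$ is positive and grows at large $q$, so it has a positive minimum. Writing $1/Y=\int_0^\infty dt\,e^{-tY}$ and differentiating \eqref{ZQ}, we obtain
\beq
\int_q\chi\frac{\dot\eta}Y=\int_0^\infty\! dt\,e^{-tx}\Big[2\int_0^\infty\! d\ell\,\chi e^{-t\ell}-\frac{\dot V_Q}{t}\Big].
\eeq
Subtract $2\int dt\,e^{-t}\int d\ell\,\chi e^{-t\ell}=2\log\log Q^2+o(1)$. The resulting integrand is bounded for $t\le1$ and decays exponentially for $t\geq1$, uniformly in $Q$. Dominated convergence turns \eqref{Phi} into
\beq
\Phi=\frac1m+\kappa+\int_0^\infty dt\Big[e^{-tx}\Big(\frac2t+f(t,m)\Big)-\frac{2e^{-t}}t\Big]. \label{exact}
\eeq
This integral converges at every radius, on both sides of $x=0$. The pole of $Z$ at $t=1$ has dropped out, because its residue does not depend on $m$.

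For large $x$ the terms with $2/t$ integrate to $2\log\lambda$. This proves \eqref{main}, with
\beq
\Psi(\lambda)=\int_0^\infty dt\,e^{-t/\lambda}f(t,G(\lambda)).
\eeq
This is not yet a Borel sum, since $f$ depends on $\lambda$. Choose $r>0$ so that $G$ is analytic and $|G|\le1/4$ for $|\lambda|\le r$. Then $f(t,G(\lambda))=\sum_k\lambda^kf_k(t)$ with
\beq
|f_k(t)|\le r^{-k}\sup_{|m|\le1/4}|f(t,m)| . \label{Cauchy}
\eeq
Multiplication by $\lambda^k$ is a $k$-fold integration in the Borel plane, so we define
\beq
\hat\Psi(t)=f_0(t)+\sum_{k\ge1}\int_0^tds\,\frac{(t-s)^{k-1}}{(k-1)!}f_k(s). \label{Borel}
\eeq
By \eqref{Cauchy}, this series converges locally uniformly along every path from the origin that avoids the negative integers. It is exponentially bounded for ${\rm Re}\,t\ge-1/2$. For small $\lambda>0$ we may then exchange sum and integral to get $\Psi=\int_0^\infty dt\,e^{-t/\lambda}\hat\Psi(t)$.

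Thus $\Psi$ is exactly the Borel sum of its asymptotic series, whose coefficients are $\psi_n=\hat\Psi^{(n-1)}(0)$. There is no singularity on the positive axis, and no exponentially small term has to be added.

\medskip
\noindent
\textit{Analytic Continuation to Large $R$}---We now increase $R$. With a Feynman parameter,
\beq
\Pi=\frac14\int_0^1\!du\sum_k\big[m^2+(k+un)^2+u(1-u)q^2\big]^{-3/2}.
\eeq
For $|\arg m|<\pi/3$, every term has argument between $0$ and $-3\arg m$. All terms lie in a common open half-plane, so $\Pi$ cannot vanish. In particular $Y\neq0$ and $F'=-4m\Pi(0)\neq0$ in this sector.

At large momentum, \eqref{OPE} gives
\beq
\frac{\dot\eta}{Y}&=\frac{2+\dot a\cos2\theta}{q^2L}+\CO(|q|^{-3}),\nonumber\\
\frac1Y&=\frac1L-\frac{\eta_1}{q^2L^2}+\CO(|q|^{-3}). \label{tails}
\eeq
We apply \eqref{Poisson} to the explicit terms, cut off smoothly at low momentum. The $\cos2\theta$ terms average to zero, and the divergences are those subtracted in \eqref{Phi} and \eqref{Xi}. The low-momentum part of the principal value in \eqref{Xi}, up to a large fixed $q_0$, is $\mu_0^2e^{-x}{\rm Ei}(L(q_0))$, which is analytic in $x$. Both limits therefore exist locally uniformly in the sector, and $\Phi$ and $\Xi$ are analytic there.

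Since $F$ maps $(0,\infty)$ monotonically onto the real line, $G_1$ is analytic at every real $x$. In particular, nothing singular happens at infinite coupling. The Borel sum at small $R$ determines $G_1$ at all $R$.

It remains to take $x\to-\infty$, or $m\to\infty$. In units of $m$, the momentum sums are Riemann sums with spacing $1/m$. By the third property above, the summands tend to their infinite-volume values. For the explicit terms in \eqref{tails}, the sums approach the integrals by \eqref{Poisson}. The remainders at large momentum are uniformly $\CO(|q|^{-3})$.

At bounded momentum we use $1/Y=P/\Pi$ and $\dot\eta/Y=bP/\Pi+\dot\Pi/\Pi-\dot P/P$. In these units both are bounded by a constant times $1+P$, and $\int d\omega\,P\le\pi$ for every $n$. Dominated convergence now gives
\beq
\Phi\to0,\qquad \Xi/m^2\to0 .
\eeq
Since $mF'\to-2$ and $m^2b\to1$, it follows that $G_1/G\to0$ and
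\beq
\Delta\to M,\qquad\vev\alpha_{\rm ren}\to M^2
\eeq
through order $1/N$. The continued Borel sum reaches the infinite-volume mass.

\medskip
\noindent
\textit{Factorial growth and $T\bar T$}---Let us evaluate the singularity at $t=-1$. By \eqref{pole} and \eqref{eta12}, the singular part of $-V/t$ is $\mu_0^{-2}\int_0^\infty d\ell\,e^{-(1+t)\ell}U$, with
\beq
U(t,\ell)=m^2a-3m^4-t\Big(2m^4+\frac{a^2}4\Big).
\eeq
Treat $x$ and $m$ as independent for the moment. Since $U$ is linear in $t$,
\beq
\Res_{t=-1}e^{-tx}\frac{-V}{t}&=\frac{e^x}{\mu_0^2}\big[U+\partial_t\partial_\ell U\big]_{t=-1,\,\ell=-x}\nonumber\\
&=\frac{e^x}{\mu_0^2}\Big[\frac{a^2}4-m^4\Big]_{\ell=-x}.
\eeq
Now differentiate in $m^2$ at fixed $x$, and then set $x=F(m)$. At this point $a=\tau$ and $\dot a=\dot\tau-2m^2b=2-4m^2b$. We obtain
\beq
\Res_{t=-1}e^{-tx}f=\frac{S}{R^2M^2},\quad S:=(1-2m^2b)\tau-2m^2. \label{res}
\eeq
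The function $S$ has a convergent Laurent series in $\lambda$. By \eqref{tau},
\beq
S=\sum_{j\ge-1}s_j\lambda^j=-\frac{2}{3\lambda}+\frac83-4\lambda+\cdots. \label{S}
\eeq

This residue fixes the large-order behavior. From \eqref{Borel}, $\psi_n=\sum_{k<n}f_k^{(n-1-k)}(0)$. Each $f_k$ has a pole of order at most three at $t=-1$ and is otherwise analytic for $|t|<2$. Consider a term $(1+t)^{-p}$ in $f_k$, and put $j=k-p+1$. It contributes
\beq
\frac{(-1)^{p-1}}{(p-1)!}\,(-1)^{n-j-1}\Gamma(n-j)
\eeq
to $\psi_n$, and it contributes $(-1)^{p-1}/(p-1)!$ to $s_j/\mu_0^2$. By \eqref{Cauchy}, the polar terms with $k\geq K$ sum to $\CO(\Gamma(n-K+2))$, and the regular parts sum to $\CO((2/3)^nn!)$. Therefore, as an asymptotic expansion in $n$,
\beq
\psi_n\sim\frac1{\mu_0^2}\sum_{j\ge-1}(-1)^{n-j-1}s_j\,\Gamma(n-j).
\eeq
The first two terms give \eqref{growth}. The radius of convergence is zero.

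Ultraviolet renormalons are expected to be insertions of irrelevant operators \cite{Parisi}. Here we can identify the operator. The vacuum energy at leading order is the saddle-point value
\beq
{\cal E}&=\frac NR\Big[\frac{m^2}4\Big(1-\log\frac{m^2}{R^2M^2}\Big)-\frac m\pi\sum_{w\geq1}\frac{K_1(2\pi mw)}{w}\Big]\nonumber\\
&=\frac{N}{8R}(2m^2-\tau),
\eeq
where the second line uses the gap equation. It includes the bulk energy $NRM^2/4$ of dimensional regularization. From $R\,\partial_Rm^2=2/b$ and $\dot\tau=2-2m^2b$ we find
\beq
\partial_R({\cal E}\Delta)=-\frac{NS}{8R^3mb}.
\eeq
By \eqref{G1}, the residue \eqref{res} enters $\Delta$ with the factor $1/(2NRmb)$. Its contribution to the gap is thus
\beq
\delta\Delta=-\frac{4}{N^2M^2}\,\partial_R({\cal E}\Delta). \label{TT}
\eeq

An infinitesimal $T\bar T$ deformation shifts each level of zero momentum by $\delta E=\epsilon E\partial_RE$ \cite{Zam,SZ,CNST}. Applied to $E={\cal E}$ and $E={\cal E}+\Delta$, it gives $\delta\Delta=\epsilon\,\partial_R({\cal E}\Delta)$ at leading order in $N$. Hence \eqref{TT} is a $T\bar T$ deformation with the $R$-independent parameter $\epsilon=-4/(NM)^2$. The identity holds to all orders in $\lambda$, so every power correction in $1/n$ to \eqref{growth} is fixed by the $N=\infty$ spectrum.

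\medskip
\noindent
\textit{Remark on scheme dependence}---The divergence cannot be blamed on our choice of coupling. The observable $z=R\Delta$ obeys $F(z)+\Phi(z)/N=x$ to this order, so
\beq
R\frac{dz}{dR}=-\frac2{F'(z)}+\frac2N\frac{\Phi'(z)}{F'(z)^2}. \label{beta}
\eeq
This is the beta function of the finite-volume coupling of \cite{LWW}. If its $1/N$ term had a convergent series in $z$, we could integrate it and substitute $z=G(\lambda)$ to get a convergent series for $\Psi$. So it diverges.

Now take any coupling that is analytic in $\lambda$ at $N=\infty$ and equals $\lambda$ at lowest order. If the $1/N$ terms of both its beta function and the gap converged, the chain rule would make \eqref{beta} converge. No such scheme exists.

The divergence does require the continuum limit. On a square lattice with a fixed number of sites around the circle, every coefficient of the $1/N$ expansion of $e^{-\Delta}$ is an algebraic function of the bare 't~Hooft coupling. To see this, note that the gap equation is algebraic. For each spatial momentum, the propagators of $\vec n$ and $\alpha$ are rational in $e^{i\omega}$, with algebraic coefficients and no poles on the unit circle. Apart from contact terms, they are therefore finite sums of polynomials times decaying exponentials in time.

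Ordering the vertices in time then reduces each self-energy graph to geometric series and their derivatives, so it is rational in the external $e^{i\omega}$ with algebraic coefficients. In a one-particle irreducible graph, every time slice between the endpoints cuts the open $\vec n$ line and at least one other line. The graph is thus regular on the leading-order mass shell, and each shift of the pole is algebraic. An algebraic function has a convergent Puiseux series at zero coupling. With this cutoff, there is no factorial growth at any order in $1/N$.

\medskip
\noindent
\textit{Comparison with known results}---We give two checks. The three-loop beta function of \cite{LWW} reads
\beq
R\frac{dz}{dR}=\frac{N-2}{N-1}\Big[2z^2+\frac{4z^3+8z^4}{N-1}+\cdots\Big].
\eeq
The $1/N$ term of \eqref{beta} is $(-2z^2+4z^3+2\psi_1z^4+\cdots)/N$, so agreement requires $\psi_1=4$.

By \eqref{ZQ}, $\psi_1=f(0,0)$ is the limit of $\int_{|q|<Q}\dot\eta-2\ell(Q)$ at $m=0$. There $\pi^{-1}\int d\omega\,\dot\eta$ equals $4\zeta(2)$ for $n=0$, and $2n^{-2}+4\sum_{j>|n|}j^{-2}$ otherwise. The sum over $|n|\le Q$ is $4\ell(Q)+8\log2+8+o(1)$. Using $\dot\eta\simeq[2+(2\ell+2)\cos2\theta]/q^2$, the part of this strip outside the disk contributes $2\ell(Q)+8\log2+4+o(1)$. Indeed $\psi_1=4$.

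Next, perturbation theory \cite{Luscher,LWW} gives $R\Lambda_{\overline{\rm MS}}=\mu_0u^{-1/(N-2)}e^{-1/u}[1+\CO(u)]$, where $u=2z(N-2)/(N-1)$. Comparing with $x=1/z+(1/z+2\log z+\kappa)/N+\CO(z)$, we get
\beq
\frac{M}{\Lambda_{\overline{\rm MS}}}=1+\frac{3\log2+\gamma-1}{N}+\cdots .
\eeq
This agrees with the exact ratio $(8/e)^{1/(N-2)}/\Gamma(1+\frac1{N-2})$ of \cite{HN}.

\medskip
\noindent
\textit{Implications for Renormalons}---Finally we return to the condensate. For large $x$, the Laplace transform of \eqref{ZQ} gives
\beq
\int_q\frac\chi Y=\int_0^\infty d\ell\,\chi\Big[\frac{\mu_0^2e^\ell}{L}-\frac{2m^2}{L^2}\Big]+\int_0^\infty dt\,e^{-tx}V_Q .
\eeq
The subtraction in \eqref{Xi} cancels the first term in the bracket and leaves $-\mu_0^2\PV\int_{-\infty}^0d\ell\,e^\ell/(x+\ell)$. Setting $\ell=-tx$ and using \eqref{Z}, we find
\beq
\Xi=\PV\int_0^\infty dt\,e^{-tx}Z(t,m).
\eeq
The construction \eqref{Borel} applies unchanged to $V-2m^2$. The $1/N$ correction to $\vev\alpha_{\rm ren}$ is therefore the principal-value Borel sum of its weak-coupling series. That series diverges too, and its only Borel singularity on the positive axis is the simple pole at $t=1$.

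The two lateral sums differ from the principal value by $\pm i\pi M^2/N$, which is the known infinite-volume ambiguity \cite{David}. It reflects the quadratic divergence, as emphasized in \cite{LM}; see \cite{ABW} for the corresponding term in the pressure. It is independent of $R$ and cancels between any two radii.

We conclude that the convergence conjectured in \cite{YY} fails at order $1/N$, for both the gap and the condensate. Their proposal that the dynamical scale arises by continuation beyond infinite coupling is correct at this order, with Borel summation as the first step. Their expectation that a small circle removes infrared renormalons is also borne out. We have not shown that Borel summability persists in the continuum at order $1/N^2$ and beyond, nor that the first renormalon remains $T\bar T$ at finite $N$. Both questions are open.

\end{document}
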